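# Invariant Gibbs measures for the Schrödinger equation on the line beyond the quintic power

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a global flow preserving the Gibbs measure for $iu_t+u_{xx}=\chi|u|^{p-1}u$ on $\mathbb R$, for $3\le p<2+\sqrt{17}\approx6.12$. The coefficient $\chi\ge0$ need not decay. For $\chi\equiv1$ the known range was $p\le5$. Our solutions are unique in an explicit deterministic class and are the limits of the periodic ones. If $\chi$ decays logarithmically, every power $p\geq 3$ is allowed. The main tool is an interaction Morawetz functional that only sees regions of high density.

## 1. Introduction

We study

$$iu_t+u_{xx}=\chi(x)F(u),\qquad F(z)=|z|^{p-1}z,\qquad (t,x)\in\mathbb R^2. \tag{NLS}$$

### Known results

Cacciafesta and de Suzzoni [CdS1] treated $p=3$ with $\chi$ integrable and sufficiently regular. They proved that the Gibbs measure gives no mass to $L^2$ and is invariant under an almost surely defined global flow.

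For $\chi\equiv1$, Bourgain [B] constructed the invariant dynamics for $p=3$ as a limit of periodic solutions. The best result I know is that of Bringmann and Staffilani [BS], who extended this to $3\le p\le5$ with a polynomial rate of convergence.

For $\chi\equiv 1$ and $p>5$, compactness gives random solutions with Gibbs marginals [CdS2]. These were not known to be unique, or to be determined by their initial data.

### The result

Throughout, $p\ge3$, $\beta>0$, and

$$\chi=\kappa^{p-1},\qquad 0\le\kappa\in W^{2,\infty}(\mathbb R).$$

A *solution* is a continuous function satisfying the equation in distributions. Spaces of continuous functions carry the topology of locally uniform convergence.

For $L\ge1$, let $\mathbb T_L=\mathbb R/2L\mathbb Z$, and let $(\mathrm{NLS}_L)$ be the equation on $\mathbb T_L$ with coefficient $\chi|_{[-L,L)}$. Put

$$H_L(f)=\int_{-L}^L\tfrac12|f'|^2+\tfrac12|f|^2+\tfrac1{p+1}\chi|f|^{p+1}.$$

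Let $\mu_L\propto e^{-\beta H_L}df$, defined as usual by reweighting the Gaussian measure of the quadratic part.

A *Gibbs measure* $\mu$ is any weak limit point of $\mu_L$ on $C(\mathbb R)$ as $L\to\infty$. Limit points exist by (2.2) below. For $\chi\equiv1$ and for integrable $\chi$, these are the measures of [B, BS] and [CdS1], up to normalization.

Write $\|f\|_{C^\alpha(I)}=\sup_I|f|+\sup|f(x)-f(y)|/|x-y|^\alpha$, the second supremum being over $x,y\in I$ with $0<|x-y|\le1$. Let $\mathcal X$ be the set of continuous $u$ such that for every $T$ there is $D$ with

$$\sup_{|t|\le T}\|u(t)\|_{C^{2/5}([-r,r])}\le(\log r)^D\quad\text{for all large }r.$$

**Theorem.** Assume one of the following:

- **(a)** $3\le p<2+\sqrt{17}$;
- **(b)** $p>5$ and $\chi(x)\le C(\log(2+|x|))^{-\eta}$ for some $\eta>(p-5)/4$.

Let $\mu$ be a Gibbs measure. Then $\mu(L^2)=0$, and there is a Borel set $\Sigma\subset C(\mathbb R)$ with $\mu(\Sigma)=1$ and the following properties.

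1. For each $\phi\in\Sigma$, (NLS) has exactly one solution $u\in\mathcal X$ with $u(0)=\phi$.
2. The maps $\Phi_t\phi=u(t)$ form a jointly Borel group of $\mu$-preserving bijections of $\Sigma$. Every random solution with law $\mu$ at each time almost surely satisfies $u(t)=\Phi_tu(0)$ for all $t$.
3. Let $\phi$ and $\phi_L$ be random data on one probability space, with laws $\mu$ and $\mu_L$. Let $u$ and $u_L$ be the corresponding solutions of (NLS) and $(\mathrm{NLS}_L)$. If $\phi_L\to\phi$ in probability along a sequence $L\to\infty$, then $u_L\to u$ in probability in $C(\mathbb R^2)$.
4. In case (a), for each $T$ there are $c,C>0$ such that, for every coupling and all $2\le r\le L$,
$$\mathbb P\Big(\sup_{|t|\le T,\ |x|\le r^c}|u-u_L|>r^{-c}\Big)\le\mathbb P\Big(\sup_{|x|\le r}|\phi-\phi_L|>\tfrac1r\Big)+Cr^{-c}.$$

The main new case is (a) with $\chi\equiv1$ and $5<p<2+\sqrt{17}$, a mass-supercritical range containing $p=6$. For data coupled as in [BS], part 4 and Borel–Cantelli give almost sure convergence along dyadic $L$.

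Compared with [CdS1], we ask more smoothness of $\chi$, but in (a) no decay at all. Case (b) is an easier by-product. The case $\chi\equiv1$, $p\ge2+\sqrt{17}$, which includes $p=7$, is not settled here.

### Idea of the proof

Let $R=e^E$. In [B, BS], two solutions are compared on $[-R,R]$. The errors have size $R^{-c}$, and Gronwall's inequality multiplies them by $\exp(C\int\|u\|_\infty^{p-1}dt)$. The fixed-time bound is $\|u\|_\infty\lesssim E^{2/(p+3)}$, which leads to $p\le5$.

We use the dynamics to show that high peaks cannot persist. On windows $I$ of length $\exp(E^\sigma)$, the time average of $\|u\|_{L^\infty(I)}^{(p+7)/2}$ is at most about $E^{(p+3)/(p+1)}$ (Section 3). This suffices when

$$2(p-1)(p+3)<(p+1)(p+7),\qquad\text{that is,}\qquad p<2+\sqrt{17}.$$

Section 4 shows that bounds on these windows control the difference equation on the much longer interval $[-R,R]$. Sections 5 and 6 conclude, using Bourgain's iteration over shrinking intervals.

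### Notation

A small $\epsilon\in(0,p^{-2})$ will be fixed in Section 3. For a large integer $E$, set

$$R=e^E,\quad \lambda=E^\epsilon,\quad \sigma=\tfrac12+\tfrac1{p+1},\quad \ell=\exp(E^\sigma),\quad b=\lambda E^{\frac1{p+1}},\quad \tau=E^{\sigma-1}/\lambda .$$

Then $b^{p-1}\le E$, $\tau\to0$ and $E\tau\to\infty$.

Constants in $\lesssim$ do not depend on $E$. We write $X\lessapprox Y$ if $X\le\lambda^CY$ for all large $E$, where **$C$ depends only on $p$**.

Put $Q_j=[j-3,j+3]$. Fix $0\le k\in C_c^\infty(-1,1)$ with integral $1$, and put $k_\delta=\delta^{-1}k(\cdot/\delta)$. As in [CET], Taylor expansion about $k_\delta*f(x)$ gives

$$|k_\delta*F(f)-F(k_\delta*f)|(x)\lesssim\sup|f|^{p-2}\,(\operatorname{osc}f)^2, \tag{1.1}$$

with supremum and oscillation over $[x-\delta,x+\delta]$. Indeed, the linear term averages to zero.

## 2. Probabilistic estimates

### Concentration

Let $\nu=\nu_{L,N}$ be the probability measure with density proportional to $e^{-\beta H_L}$ on trigonometric polynomials of degree at most $N$ on $\mathbb T_L$. The Gaussian Fourier series converges uniformly almost surely, so $\nu_{L,N}\to\mu_L$ weakly.

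We use the convexity argument of Maurey and Bobkov–Ledoux [M, BL]. The parallelogram law and Clarkson's inequality give

$$H_L\big(\tfrac{f+z}2\big)+H_L\big(\tfrac{f-z}2\big)\le\tfrac12H_L(f)+\tfrac12H_L(z).$$

The Prékopa–Leindler inequality states that $\int G\ge(\int G_1\int G_2)^{1/2}$ for nonnegative measurable functions with $G(\frac{f+z}2)\ge(G_1(f)G_2(z))^{1/2}$. Hence, for Borel $A$ and $r>0$,

$$\nu(A)\;\nu\big\{f:\ H_L(\tfrac{f-z}2)\ge r\text{ for all }z\in A\big\}\le e^{-2\beta r}. \tag{2.1}$$

Take for $A$ a half-space through the origin, which has measure $1/2$ by symmetry. It follows that every real linear functional is subgaussian, with constant controlled by its norm on $H^1$. In particular, for $m\ge2$ and $|x-y|\le1$,

$$\|f(x)\|_{L^m(\nu)}\lesssim\sqrt m,\qquad\|f(x)-f(y)\|_{L^m(\nu)}\lesssim\sqrt{m|x-y|}. \tag{2.2}$$

These bounds are uniform in $L,N$ and pass to $\mu_L$ and $\mu$. By Kolmogorov's criterion, for $\alpha<1/2$, each moment of $\|f\|_{C^\alpha(Q_j)}$ is bounded uniformly in $j,L,N$.

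### Random solutions

Call a random solution of (NLS), or of $(\mathrm{NLS}_L)$, *Gibbsian* if its law at each time is $\mu$, or $\mu_L$ respectively. Call $u$ *$(E,D)$-tame on $J$* if

$$\|u(t)\|_{C^{2/5}([-r,r])}\le(\log r)^D\qquad\text{for all }t\in J,\ r\ge e^E.$$

**Lemma 1.** Gibbsian solutions exist. Each of them is $(E,p)$-tame on $[-T,T]$ with probability at least $1-C_Te^{-E}$, uniformly in $L$.

*Proof.* Let $u$ be Gibbsian, and let $\|\cdot\|_m$ denote the $L^m$ norm in probability. By (2.2) and the equation, at each point and for $\delta\le1$,

$$\|u-k_\delta*u\|_m\lesssim\sqrt{m\delta},\qquad\|\partial_tk_\delta*u\|_m\lesssim\sqrt m\,\delta^{-3/2}+m^{p/2}.$$

Taking $\delta=|t-t'|^{1/2}$ gives, for increments of size at most $1$,

$$\|u(t,x)-u(t',x')\|_m\lesssim m^{p/2}\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big). \tag{2.3}$$

Kolmogorov's criterion in the parabolic metric bounds the $L^m$ norm of $\sup_{|t|\le T}\|u(t)\|_{C^{2/5}(Q_j)}$ by $C_Tm^{p/2}$ for large $m$. Apply Markov's inequality with $m=3n$, and sum over $|j|\le e^{n+2}$ and integers $n\ge E$. This proves the tameness bound.

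Existence follows by compactness, as in [CdS2]. The Galerkin truncation of $(\mathrm{NLS}_L)$ preserves $\nu_{L,N}$, by Liouville's theorem and conservation of mass and energy. Its mollified nonlinearity is bounded by $C\delta^{-1/2}\|F(u)\|_{L^2(\mathbb T_L)}$. So (2.3) holds with a constant independent of $N$, and the laws are tight in $C(\mathbb R^2)$. Any limit as $N\to\infty$ is a Gibbsian solution of $(\mathrm{NLS}_L)$.

For these solutions (2.3) is uniform in $L$. A further limit, along the sequence defining $\mu$, is a Gibbsian solution of (NLS). ∎

If a solution is $(E,p)$-tame on $J$, the same mollification gives $|u(t,x)-u(t',x)|\lesssim E^{p^2}(\delta^{2/5}+|t-t'|\delta^{-2})$ for $|x|\le4R$. So there is $K=K(p)$ such that, for large $E$,

$$|u(t,x)-u(t',x)|\le1/E\qquad\text{if }t,t'\in J,\ |t-t'|\le E^{-K},\ |x|\le4R. \tag{2.4}$$

### A fixed-time decomposition

A set $\mathcal J\subset\mathbb Z\cap[-3R,3R]$ is *admissible* if it has at most $E^{1-\sigma}$ elements and diameter at most $4\ell$.

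Call $f\in C(\mathbb R)$ *$E$-good* if, for each admissible $\mathcal J$, one can write $f=z+h$ on $Q=\bigcup_{j\in\mathcal J}Q_j$ with

$$\int_Q|h'|^2+|h|^2+\chi|h|^{p+1}\le\lambda E, \tag{2.5}$$

$$|z|\le\lambda,\qquad|z(x)-z(y)|\le\lambda E^{-1/2}\ \text{ for }|x-y|\le2/E. \tag{2.6}$$

The set of $E$-good functions is closed, by weak compactness in $H^1(Q)$.

**Lemma 2.** If $u$ is a Gibbsian solution of (NLS), then with probability at least $1-C_Te^{-E}$, $u(t)$ is $E$-good for all $|t|\le T$.

*Proof.* Fix an admissible $\mathcal J$ and $L>4R$. Let

$$A=\{z:\ \|z\|_{C^{(1-\epsilon)/2}(Q_j)}\le\lambda^{1/2}/8\text{ for all }j\in\mathcal J\}.$$

The moment bounds give $\nu(A)\ge1/2$ for large $E$. Elements of $A$ satisfy (2.6) with $\lambda/2$ in place of $\lambda$.

Apply (2.1) with $r=c\lambda E$ for a small $c>0$. Outside a set of measure $2e^{-c'\lambda E}$, we obtain a decomposition satisfying (2.5) and this stronger form of (2.6). The property is closed, so the bound passes to $\mu_L$ and then to $\mu$.

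There are at most $e^{3E}$ admissible sets. Take a union bound over these sets and over an $E^{-K}$-net of times in $[-T,T]$. For the remaining times, use Lemma 1 and (2.4), and add the time increment to $z$. ∎

## 3. A Morawetz estimate for regions of high density

This section is deterministic. Put $q=(p+7)/2$.

**Proposition 3.** Let $3\le p\le7$ and $|J_0|\le1$. Let $u$ be a solution that is $(E,p)$-tame on $J_0$ and $E$-good at every time in $J_0$. Then, for all intervals $J\subset J_0$ and $I_0\subset[-2R,2R]$ with $|I_0|\le\ell$,

$$\int_J\|\kappa u(t)\|_{L^\infty(I_0)}^q\,dt\lessapprox E^{\frac2{p+1}}\big(E^\sigma+E|J|\big). \tag{3.1}$$

Moreover, for large $E$,

$$\big|\{x\in I_0:\ \sup_{t\in J_0}|\kappa u(t,x)|>b\}\big|\le E^{K+1}. \tag{3.2}$$

*Proof.*

**Step 1: large values are sparse.** Call $j$ *active* at time $t$ if $\sup_{Q_j}|\kappa u(t)|>b/4$. Differentiating $|y|^{(p+3)/2}$ and using Cauchy–Schwarz gives

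$$\sup_{Q_j}|y|^{\frac{p+3}2}\lesssim1+\int_{Q_j}|y'|^2+|y|^{p+1}. \tag{3.3}$$

Apply this to $y=\kappa h$. Each active $j\in\mathcal J$ contributes at least $cb^{(p+3)/2}\ge c\lambda^3E^\sigma$ to the integral in (2.5). The $Q_j$ have bounded overlap, so an admissible set cannot consist of $\lfloor E^{1-\sigma}\rfloor$ active integers. Hence, at each time, *the active integers in any subinterval of $[-3R,3R]$ of length at most $4\ell$ form an admissible set.*

Let $\mathcal B$ be the set of integers $j\in[-3R,3R]$ with $\sup_{J_0\times Q_j}|\kappa u|>b/2$. By (2.4), each of them is active at some time in a fixed $E^{-K}$-net of $J_0$. So $\mathcal B$ has at most $E^{K+1}$ elements in any interval of length $4\ell$. This proves (3.2).

It also lets us enlarge $I_0$ to an interval $I=[j_-,j_+]\subset[-3R,3R]$ with $|I|\le3\ell$ and integer endpoints $j_\pm\notin\mathcal B$.

**Step 2: mollification.** Put $v=k_{1/E}*(\kappa u)$. Since $\kappa\chi F(u)=F(\kappa u)$,

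$$iv_t+v_{xx}=F(v)+g,\qquad g=k_{1/E}*F(\kappa u)-F(v)+k_{1/E}*\big(2(\kappa'u)_x-\kappa''u\big).$$

Define

$$\omega(x)=\operatorname*{osc}_{[x-1/E,\,x+1/E]}u+\frac{|u(x)|}E,\qquad\mathcal E=1+E^2\omega^2+|v|^{p+1}.$$

Then $|v-\kappa u|\lesssim\omega$ and $|v_x|\lesssim E\omega$.

Goodness for one-element sets and (3.3) give $\omega\lessapprox1$ and $|\kappa u|\lessapprox E^{2/(p+3)}$ within distance $2$ of $I$. Since $p\le7$, we have $2(p-2)/(p+3)\le1$. So (1.1) gives

$$|g|\lessapprox E\omega^2+E\omega\lessapprox\mathcal E^{1/2}\quad\text{within distance 1 of }I. \tag{3.4}$$

Set

$$\rho=|v|^2,\qquad P=2\operatorname{Im}(\bar vv_x),\qquad S=4|v_x|^2+c_p|v|^{p+1},\qquad c_p=\tfrac{2(p-1)}{p+1}.$$

Direct computation gives

$$\rho_t=-P_x+\mathfrak m,\qquad P_t=-S_x+\rho_{xxx}+\mathfrak n, \tag{3.5}$$

where $\mathfrak m=2\operatorname{Im}(\bar vg)$ and $\mathfrak n=4\operatorname{Re}(\bar gv_x)-2\partial_x\operatorname{Re}(\bar vg)$. Also

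$$\rho S-P^2=\rho_x^2+c_p\rho^{\frac{p+3}2},\qquad S\lesssim\mathcal E. \tag{3.6}$$

Fix $t\in J_0$, and let $Z=\{x\in[j_--2,j_++2]:\rho(x)>b^2/2\}$. Since $j_\pm\notin\mathcal B$, we have $Z\subset(j_-+2,j_+-2)$.

Use the decomposition $u=z+h$ associated with the active integers in $I$. The corresponding set $Q$ contains the $2$-neighbourhood of $Z$. On the $1$-neighbourhood $Z^*$ of $Z$,

$$|v|\le C\lambda+k_{1/E}*|\kappa h|,\qquad E\omega(x)\lesssim\lambda E^{1/2}+|h(x)|+E\int_{|y-x|\le1/E}|h'|.$$

In particular $|v|\le2k_{1/E}*|\kappa h|$ on $Z$. Young's inequality and (2.5) now give

$$\int_Z\rho\lesssim b^{1-p}\lambda E=\lambda^{-p}b^2,\qquad\int_\Omega\mathcal E\lessapprox E\quad\text{if }\Omega\subset Z^*,\ |\Omega|\le1. \tag{3.7}$$

**Step 3: heat extensions.** Write $f^s=e^{s\partial_x^2}f=\Gamma_s*f$, where $\Gamma_s$ is the heat kernel. We take $0<s\le s_1:=\lambda^{-4}$ and put $r_s=\lambda\sqrt s\le1/\lambda$.

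By tameness, $v,v_x,v_{xx},g$ and $\mathcal E$ are bounded at $x-y$, for $x\in I$, by $(E+|y|)^{C}$. For any $f$ with such a bound, Gaussian decay gives

$$s^{n/2}|\partial_x^nf^s(x)|\lessapprox\int_{|y|\le r_s}\Gamma_s(y)|f(x-y)|\,dy+e^{-\lambda},\qquad x\in I,\ n=0,1,2. \tag{3.8}$$

Here $e^{-\lambda}$ bounds the contribution of $|y|>r_s$.

Let $\Omega_s=\{x\in I:\rho^s(x)\ge b^2\}$. Points outside $Z$ contribute at most $b^2/2+e^{-\lambda}$ to $\rho^s(x)$. Since $\Gamma_s\le s^{-1/2}$,

$$\int_{Z\cap[x-r_s,x+r_s]}\rho\ge\tfrac13b^2\sqrt s\qquad\text{for }x\in\Omega_s.$$

Together with (3.7), this has three consequences:

- $\Omega_s$ lies within $r_s$ of $Z$, and so stays away from the endpoints of $I$.
- $\Omega_{s_1}$ is empty, because $\sqrt{s_1}=\lambda^{-2}\gg\lambda^{-p}$.
- A $2r_s$-separated subset of $\Omega_s$ has $O(\lambda^{-p}s^{-1/2})$ points. So the $r_s$-neighbourhood of $\Omega_s$ is a subset of $Z^*$ of measure $O(\lambda^{1-p})\le1$.

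Now (3.7) and (3.8) give $\int_{\Omega_s}\mathcal E^s\lessapprox E$ and $\sup_{\Omega_s}\mathcal E^s\lessapprox Es^{-1/2}$. Jensen's inequality gives $(\rho^s)^{(p+1)/2}\le\mathcal E^s$. Thus

$$\int_{\Omega_s}\mathcal E^s\lessapprox E,\qquad\sup_{\Omega_s}\rho^s\lessapprox b^2s^{-\frac1{p+1}}. \tag{3.9}$$

By (3.6) and Cauchy–Schwarz,

$$(P^s)^2\le\rho^sS^s,\qquad(\rho_x^s)^2\le\rho^sS^s. \tag{3.10}$$

On $\Omega_s$ we have $\rho^s,\mathcal E^s\ge1$. There, (3.4), (3.8) and Cauchy–Schwarz give

$$\begin{gathered}|\rho^s_x|\lessapprox s^{-1/2}\rho^s,\qquad|\rho^s_{xx}|\lessapprox s^{-1}\rho^s,\qquad|(\bar gv_x)^s|\lessapprox\mathcal E^s,\\ |\mathfrak m^s|+\sqrt s\,|P^s_x|+\sqrt s\,|\partial_x(\bar vg)^s|\lessapprox(\rho^s\mathcal E^s)^{1/2}.\end{gathered} \tag{3.11}$$

**Step 4: the functional.** Choose a smooth $\Theta:\mathbb R\to[0,1]$ that vanishes on $(-\infty,b^2]$, equals $1$ on $[2b^2,\infty)$, and satisfies $|\Theta^{(n)}|\lesssim b^{-2n}$. Let $\Psi(y)=\int_0^y\Theta$ and $\theta=\Theta(\rho^s)$. Writing $\iint$ for $\int_0^{s_1}\int_I\,dx\,ds$, define

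$$\mathcal M(t)=\iint\Psi(\rho^s)P^s_x=-\iint\theta\,\rho_x^sP^s.$$

With $\Theta\equiv1$, $s_1=\infty$ and $I=\mathbb R$, this would be a multiple of the one-dimensional interaction Morawetz functional of [PV, CGT].

By (3.9)–(3.11),

$$|\mathcal M|\lessapprox\int_0^{s_1}s^{-\frac12}\int_{\Omega_s}(\rho^s)^{\frac32}(\mathcal E^s)^{\frac12}\,dx\,ds\lessapprox b^3E^{\frac12}\int_0^1s^{-\frac12-\frac3{2(p+1)}}ds\lessapprox b^2E^\sigma. \tag{3.12}$$

The function $v$ is smooth in $x$ and $C^1$ in $t$, so we may differentiate $\mathcal M$. By Step 3, there are no boundary terms at $x=j_\pm$ or $s=s_1$. From (3.5),

$$\mathcal M'=\iint\theta\big[\rho^s_xS^s_x-(P^s_x)^2-\rho^s_x\rho^s_{xxx}\big]+\iint\theta\big[\mathfrak m^sP^s_x-\rho^s_x\mathfrak n^s\big].$$

Put $G=\rho^sS^s-(P^s)^2$. The heat equation gives

$$(\partial_s-\partial_x^2)G=-2\big[\rho^s_xS^s_x-(P^s_x)^2\big],\qquad\partial_s(\rho^s_x)^2=2\rho^s_x\rho^s_{xxx}.$$

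Integrating by parts and using (3.6) at $s=0$, we obtain

$$2\mathcal M'=\int_I\Theta(\rho)\big(2\rho_x^2+c_p\rho^{\frac{p+3}2}\big)dx+\mathcal R_1+\mathcal R_2, \tag{3.13}$$

where

$$\mathcal R_1=\iint G(\partial_s\theta+\partial_x^2\theta)+(\rho^s_x)^2\partial_s\theta,\qquad\mathcal R_2=2\iint\theta\big[\mathfrak m^sP^s_x-\rho^s_x\mathfrak n^s\big].$$

The integrand of $\mathcal R_1$ is supported where $b^2\le\rho^s\le2b^2$. There (3.10) gives $|G|+(\rho_x^s)^2\lesssim b^2\mathcal E^s$. Also $|\partial_s\theta|+|\partial_x^2\theta|\lessapprox\min(s^{-1},E^C)$, by (3.11) and the polynomial bounds on $\rho_x,\rho_{xx}$. Therefore

$$|\mathcal R_1|\lessapprox b^2E\int_0^1\min(s^{-1},E^C)\,ds\lessapprox b^2E.$$

The integrand of $\mathcal R_2$ is supported on $\Omega_s$ and is $\lessapprox s^{-1/2}\rho^s\mathcal E^s$. To see this, bound $\rho^s_x$ by (3.11) against the first term of $\mathfrak n$, and by (3.10) against the second. Hence

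$$|\mathcal R_2|\lessapprox b^2E\int_0^1s^{-\frac12-\frac1{p+1}}ds\lessapprox b^2E.$$

**Step 5: conclusion.** Since $\rho(j_-)\le b^2$, integrating the derivative of $\rho^{q/2}$ gives

$$\sup_I|v|^q\lesssim b^q+\int_{I\cap\{\rho\ge2b^2\}}\rho^{\frac{p+3}4}|\rho_x|\lesssim b^q+\int_I\Theta(\rho)\big(\rho_x^2+\rho^{\frac{p+3}2}\big).$$

We have $b^q\le b^{p+3}\lessapprox b^2E$, and $|v-\kappa u|\lessapprox1$ on $I$. Integrating (3.13) over $J$ and using (3.12) proves (3.1). ∎

### Controlled solutions

Call $u$ *$E$-controlled on $J_0$* if, for every interval $I\subset[-2R,2R]$ with $|I|\le\ell$:

- **(C1)** $\int_J\|\kappa u(t)\|_{L^\infty(I)}^{p-1}dt\le3E\tau$ for all intervals $J\subset J_0$ with $|J|\le\tau$;
- **(C2)** $|\{x\in I:\sup_{t\in J_0}|\kappa u|^{p-1}>E\}|\le E^{K+1}$.

Let $\mathcal G$ be the set of solutions $u$ of (NLS) with the following property: for every $T$ and all large $E$, $u$ is $(E,p)$-tame on $[-T,T]$ and $u(t)$ is $E$-good for $|t|\le T$.

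**Corollary 4.** Fix $\epsilon$ sufficiently small. In case (a), the hypotheses of Proposition 3 imply that $u$ is $E$-controlled on $J_0$, for $E$ above a threshold independent of $u$. In both cases, every $u\in\mathcal G$ is $E$-controlled on any given interval of length at most $1$, for all large $E$.

*Proof.* **Case (a).** Put $\gamma=\frac{9-p}{2(p-1)}$. Then $y^{p-1}\le E+E^{-\gamma}y^q$ for $y\ge0$. The inequality $\gamma>\frac2{p+1}$ is equivalent to $p^2-4p-13<0$, which is (a).

Let $\lambda^C$ be the loss in (3.1), and choose $\epsilon$ with $(C+1)\epsilon\le\gamma-\frac2{p+1}$. For $|J|\le\tau$,

$$\int_J\|\kappa u\|_{L^\infty(I)}^{p-1}\le E\tau+\lambda^{-1}(E^\sigma+E\tau)\le3E\tau.$$

Condition (C2) follows from (3.2).

**Case (b).** Let $u\in\mathcal G$, $|t|\le T$, and let $|x|$ be large. Use goodness at level $E=\lceil\log|x|\rceil$ for the integer nearest to $x$, and put $M=|h(x)|$.

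We have $|h|\ge M/2$ and $\kappa\ge\kappa(x)/2$ on an interval of length $c\min\{M^2/(\lambda E),\kappa(x)\}$. So (2.5) gives

$$\chi(x)M^{p+1}\min\{M^2/(\lambda E),\kappa(x)\}\lesssim\lambda E.$$

Hence

$$|\kappa u(t,x)|^{p-1}\lesssim\lambda^{p-1}+\chi(x)^{\frac4{p+3}}(\lambda E)^{\frac{2(p-1)}{p+3}}+(\lambda E)^{\frac{p-1}{p+1}}.$$

Since $4\eta>p-5$, this is $o(\log|x|)$ for small $\epsilon$. As $u$ is bounded on compact sets, $|\kappa u|^{p-1}\le E$ on $[-T,T]\times[-2e^E,2e^E]$ for all large $E$. Both conditions follow. ∎

## 4. A linear estimate

Condition (C1) concerns one window at a time. Slow waves essentially stay in one window, while fast waves spend little time on the sparse set in (C2). The next lemma combines these two facts.

**Lemma 5.** Fix $C_1\ge1$ and $N\ge K+1$. Let $E$ be large and put $A=E^N$. Let $u$ be $E$-controlled on $J=[t_0,t_1]$, with $|J|\le\tau$. Let $V(t,x)$ be a continuous family of real-linear maps of $\mathbb C$ such that

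$$\|V(t)\|_{C^{2/5}(\mathbb R)}\le A,\qquad\operatorname{Im}(\bar z\,Vz)\le C_1\big(1+|\kappa u|^{p-1}\big)\mathbf 1_{|x|\le2R}\,|z|^2\quad(z\in\mathbb C). \tag{4.1}$$

If $w\in C^1(J;H^2(\mathbb R))$ solves $iw_t+w_{xx}=Vw+f$, then

$$\sup_J\|w\|_2\le e^{5C_1E\tau}\big(\|w(t_0)\|_2+\|f\|_{L^1(J;L^2)}\big).$$

*Proof.* Let $Y$ be the left side and $Y_0$ the bracket on the right. Put $X=4C_1E\tau$ and $\Lambda=\ell^{1/2}$.

Let $\Pi$ be a smooth even frequency cutoff at scale $\Lambda$, with symbol in $[0,1]$, equal to $1$ on $[-\Lambda,\Lambda]$ and supported in $[-2\Lambda,2\Lambda]$. Its kernel is real, so the Hölder bound on $V$ gives

$$\|[\Pi,V]\|_{L^2\to L^2}\lesssim A\Lambda^{-2/5}.$$

*Low frequencies.* Take a smooth real partition $\sum_j\zeta_j^2=1$ at scale $\ell$, with supports of length at most $\ell$. Then $w_j=\zeta_j\Pi w$ solves

$$(i\partial_t+\partial_x^2-V)w_j=f_j:=\zeta_j\Pi f+\zeta_j[\Pi,V]w+2\zeta_j'\partial_x\Pi w+\zeta_j''\Pi w.$$

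The $L^2$ identity, (4.1) and (C1) give $\|w_j(t)\|_2\le e^X(\|w_j(t_0)\|_2+\|f_j\|_{L^1L^2})$. Take the $\ell^2$ norm in $j$, using Minkowski's inequality and $\Lambda/\ell=\Lambda^{-1}$. This gives

$$\|\Pi w(t)\|_2\le e^X\big(Y_0+CA\Lambda^{-2/5}Y\big). \tag{4.2}$$

*High frequencies.* Let $B=\{x\in[-2R,2R]:\sup_J|\kappa u|^{p-1}>E\}$. By (C2), $B$ meets each interval of length $\Lambda$ in measure at most $A$. We claim the local smoothing bound

$$\|e^{it\partial_x^2}\phi\|_{L^2([-1,1]\times B)}^2\lesssim A\Lambda^{-1}\|\phi\|_2^2\qquad\text{if }\operatorname{supp}\hat\phi\subset\{|\xi|\ge\Lambda\}. \tag{4.3}$$

First let $y$ have Fourier support in an interval of length $1/\Lambda$. After modulation, $\|y'\|_2\le\Lambda^{-1}\|y\|_2$. Partitioning $\mathbb R$ into intervals $I$ of length $\Lambda$, we get

$$\int_B|y|^2\le A\sum_I\sup_I|y|^2\lesssim A\big(\Lambda^{-1}\|y\|_2^2+\Lambda\|y'\|_2^2\big)\lesssim A\Lambda^{-1}\|y\|_2^2.$$

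Now choose a Schwartz function $a(t)$ with $|a|\ge1$ on $[-1,1]$ and $\operatorname{supp}\hat a\subset[-1,1]$. At each time frequency, the time Fourier transform of $a(t)e^{it\partial_x^2}\phi$ has spatial Fourier support in two intervals of length at most $1/\Lambda$. The previous bound and Plancherel's theorem prove (4.3).

Put $w_\infty=(1-\Pi)w$. Duhamel's formula and (4.3) give

$$\|w_\infty\|_{L^2(J\times B)}\lesssim(A/\Lambda)^{1/2}(Y_0+AY).$$

Write its equation as

$$(i\partial_t+\partial_x^2-\mathbf 1_{B^c}V)w_\infty=\mathbf 1_BVw_\infty+(1-\Pi)f-[\Pi,V]w.$$

Outside $B$ we have $\operatorname{Im}(\bar zVz)\le2C_1E|z|^2$. The $L^2$ identity therefore gives

$$\|w_\infty(t)\|_2\le e^X\big(2Y_0+CA^3\Lambda^{-2/5}Y\big). \tag{4.4}$$

Finally,

$$e^XA^3\Lambda^{-2/5}=\exp\big(4C_1E^\sigma/\lambda+3N\log E-E^\sigma/5\big)\to0.$$

Adding (4.2) and (4.4) and absorbing the terms in $Y$ gives $Y\le6e^XY_0$. This suffices, since $E\tau\to\infty$. ∎

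## 5. Stability

In the next proposition, only one of the two solutions needs to be controlled.

**Proposition 6.** There is $\tau_0=\tau_0(p,\kappa)\in(0,1]$ such that the following holds for each $D$ and all $E\ge E_0(D)$. Let $J_0$ be a closed interval of length $\tau_0$ with endpoint $t_0$. Let $u,\tilde u$ be $(E,D)$-tame on $J_0$ and solve (NLS) for $|x|<4R$. Assume that $u$ is $E$-controlled on $J_0$. If

$$|u(t_0)-\tilde u(t_0)|\le R^{-1}\quad\text{on }[-4R,4R],$$

then

$$|u-\tilde u|\le R^{-1/50}\quad\text{on }J_0\times[-R,R].$$

*Proof.* By time reversal we may assume that $t_0$ is the left endpoint. Exponents written $O(1)$ depend only on $p$ and $D$.

Let $\delta=R^{-5/7}$ and $d=k_\delta*(\tilde u-u)$. On $|x|\le3R$, tameness, (1.1) and the Lipschitz bound on $\chi$ give

$$id_t+d_{xx}=V_0d+O(E^{O(1)}\delta^{4/5}),\qquad V_0=\chi\int_0^1DF(k_\delta*u+sd)\,ds,$$

together with $|d|\le E^{O(1)}$ and $|d_x|\le E^{O(1)}\delta^{-3/5}$.

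Choose $M=E^{O(1)}$ with $\|V_0\|\le M/2$ on $J_0\times[-4R,4R]$. Define the moving weight

$$\varphi(t,x)=\Big(1+\exp\big[M(x^2/R^2-2+t-t_0)\big]\Big)^{-1}.$$

It satisfies $\varphi_t=-M(1-\varphi)\varphi$. At each time in $J_0$,

$$[-R,R]\subset\{\varphi\ge\tfrac12\}\subset[-2R,2R].$$

Take smooth cutoffs $\zeta,\tilde\zeta$ at scale $R$ with values in $[0,1]$. Let $\zeta=1$ on $[-2R,2R]$ with support in $[-3R,3R]$, and let $\tilde\zeta=1$ on $[-3R,3R]$ with support in $[-4R,4R]$. Then $w=\zeta\varphi d$ solves

$$iw_t+w_{xx}=Vw+f,\qquad V=\tilde\zeta\big(V_0-iM(1-\varphi)\big).$$

The term $f$ consists of the mollification error and $2(\zeta\varphi)_xd_x+(\zeta\varphi)_{xx}d$. Therefore

$$\|f(t)\|_2\le E^{O(1)}R^{1/2}\big(\delta^{4/5}+R^{-1}\delta^{-3/5}\big)\le E^{O(1)}R^{-1/14}.$$

Also $\|w(t_0)\|_2\lesssim R^{-1/2}$, and $V(t)$ and $w(t)$ have $C^{2/5}(\mathbb R)$ norm at most $E^{O(1)}$.

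Suppose that $\|w(t)\|_2\le R^{-1/20}$ on $[t_0,t_1]\subset J_0$. The interpolation inequality $\|w\|_\infty\lesssim\|w\|_2^{4/9}\|w\|_{C^{2/5}}^{5/9}$ gives, on this interval,

$$\|w(t)\|_\infty\le E^{O(1)}R^{-1/45}. \tag{5.1}$$

We check (4.1) in two regions.

- Where $\varphi\ge1/2$, we have $|d|\le1$ and $|k_\delta*u-u|\le1$. So $\|V_0\|\le p\chi(|u|+2)^{p-1}\le C_1(1+|\kappa u|^{p-1})$, with $C_1=C_1(p,\kappa)\ge1$.
- Where $\varphi<1/2$, the damping term dominates $V_0$, so $\operatorname{Im}(\bar zVz)\le0$.

Thus Lemma 5 applies on successive subintervals of $[t_0,t_1]$ of length at most $\tau$. Set $\tau_0=1/(1000C_1)$. For large $E$ we obtain

$$\sup_{[t_0,t_1]}\|w\|_2\le e^{5C_1E(\tau_0+\tau)}E^{O(1)}R^{-1/14}\le E^{O(1)}R^{\frac1{100}-\frac1{14}}\le\tfrac12R^{-1/20}.$$

By continuity, the assumed bound, and hence (5.1), holds on all of $J_0$. On $[-R,R]$ we conclude that

$$|u-\tilde u|\le2|w|+E^{O(1)}\delta^{2/5}\le R^{-1/50}.\qquad∎$$

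## 6. Proof of the theorem

Fix $T$, and put $n=\lceil T/\tau_0\rceil$ and $T'=n\tau_0$. Let $E$ be a large multiple of $50^n$, and put $E_k=E/50^k$. Suppose that:

- $u$ and $\tilde u$ solve (NLS) for $|x|<4e^E$ and are $(E_n,D)$-tame on $[-T',T']$;
- $u$ is $E_k$-controlled on $\pm[k\tau_0,(k+1)\tau_0]$ for $0\le k<n$.

Applying Proposition 6 successively at levels $E_0,\dots,E_{n-1}$ gives

$$\sup_{|x|\le4e^E}|u(0)-\tilde u(0)|\le e^{-E}\quad\Longrightarrow\quad\sup_{|t|\le T,\ |x|\le e^{E_n}}|u-\tilde u|\le e^{-E_n}. \tag{6.1}$$

**Parts 1 and 2.** Let $u\in\mathcal G$, and let $\tilde u\in\mathcal X$ be a solution with the same initial datum. By Corollary 4, (6.1) applies for arbitrarily large $E$. Hence $\tilde u=u$.

The set $\mathcal G$ is contained in $\mathcal X$ and is invariant under time translation. It is Borel in the Polish space $C(\mathbb R^2)$, because solving the equation, tameness and goodness are closed conditions.

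We have just shown that the continuous map $u\mapsto u(0)$ is injective on $\mathcal G$. By the Lusin–Souslin theorem, its image $\Sigma$ is Borel and its inverse is Borel. Time translation on $\mathcal G$ therefore defines a jointly Borel group $\Phi_t$ on $\Sigma$.

By Lemmas 1 and 2 and Borel–Cantelli, every Gibbsian solution of (NLS) lies in $\mathcal G$ almost surely. It therefore satisfies $u(t)=\Phi_tu(0)$. Since a Gibbsian solution exists, $\mu(\Sigma)=1$ and each $\Phi_t$ preserves $\mu$.

**Parts 3 and 4.** Continuous solutions of $(\mathrm{NLS}_L)$ are determined by their data, by Gronwall's inequality in $L^2(\mathbb T_L)$. By Lemma 1 and Lusin–Souslin, $u_L$ is thus an almost surely defined measurable function of $\phi_L$, and it is Gibbsian. It solves (NLS) for $|x|<L$.

For $L\ge4e^E$, (6.1) gives

$$\mathbb P\Big(\sup_{|t|\le T,\ |x|\le e^{E_n}}|u-u_L|>e^{-E_n}\Big)\le\mathbb P\Big(\sup_{|x|\le4e^E}|\phi-\phi_L|>e^{-E}\Big)+\varepsilon_T(E),$$

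where $\varepsilon_T(E)$ bounds the probability that tameness or control fails. By Lemma 1 and Corollary 4, we can take $\varepsilon_T(E)$ independent of $L$ and tending to zero. Letting $L\to\infty$ and then $E\to\infty$ proves part 3.

In case (a), Lemmas 1 and 2 and Corollary 4 give $\varepsilon_T(E)\le C_Te^{-E_n}$. For large $r$, take $E$ to be the largest multiple of $50^n$ with $4e^E\le r$. This proves part 4, after enlarging $C$ to cover bounded $r$.

**Infinite mass.** Under $\mu_L$ with $L$ large, condition on the values at $j,j+1,\dots,j+m$. The $m$ pieces in between are independent Ornstein–Uhlenbeck bridges, reweighted by factors that are at most $1$ and uniformly positive on bounded sets.

If the endpoints of a piece have modulus less than $1$, the piece reaches modulus $1$ with probability at least some $c>0$ independent of $j$ and $L$. Hence

$$\mu_L\Big(\sup_{[j,j+m]}|f|<1\Big)\le(1-c)^m.$$

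This event is open, so the same bound holds for $\mu$.

On the event $\{f\in L^2\}$, interpolation with the uniform Hölder moments shows that $\sup_{[j,j+m]}|f|\to0$ in probability as $j\to\infty$. Thus $\mu(L^2)\le(1-c)^m$ for every $m$, and so $\mu(L^2)=0$. ∎
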